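\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbb{F}}

\title{Unavoidable connected flats of large connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ge and Oxley found the unavoidable cycle-contraction minors of large $2$-connected graphs or, dually, the unavoidable connected flats of cographic matroids. Ge recently extended their theorem to regular matroids. We extend it to all matroids that exclude a corank-two uniform matroid and a series-doubled line as minors. In particular, we treat the matroids representable over any fixed finite field. The unavoidable flats are cliques, projective geometries, affine geometries, and two families that we call books and chains. This list is valid for a minor-closed class if and only if the class excludes a matroid of each of the two kinds.
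\end{abstract}

\section{Introduction}

Our matroid notation is that of Oxley~\cite{Oxl}. We identify a flat $F$ of a matroid $M$ with the restriction $M|F$. We write $X+x$ for $X\cup\{x\}$ and $[n]$ for $\{1,2,\dots,n\}$.

\subsection{Unavoidable families}

Allred, Ding, and Oporowski~\cite{ADO} found the unavoidable induced subgraphs of large $2$-connected graphs. Ge and Oxley~\cite{GO} solved the dual problem. A {\it cc-minor} of a graph is obtained by repeatedly contracting cycles. An {\it $r$-template} is a graph formed by $2$-summing $r$ graphs along a path, where each summand is a triangle, a triple of parallel edges, or a copy of $K_4$ whose basepoints form a matching. A {\it parallel-path extension} of a graph replaces every edge by one or more internally disjoint paths. The main result of~\cite{GO} is as follows.

\begin{theorem}\label{thm:GO}
For every positive integer $r$, every loopless $2$-connected graph with sufficiently many edges has a cc-minor that is a parallel-path extension of an $r'$-template for some $r'\geq r$.
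\end{theorem}

The cc-minors of a graph $G$ correspond to the flats of $M^*(G)$, and Ge and Oxley asked for the unavoidable flats of connected regular matroids. Ge~\cite{GeReg} found these by means of Seymour's decomposition theorem. They are the cycle matroids of complete graphs, of subdivisions of $K_{2,n}$ with or without one extra edge, and of simple templates. As far as we know, this is the most general earlier result on unavoidable connected flats.

More is known when the flat need not be connected. Geelen and Kroeker~\cite{GK} for prime fields, and Geelen, Kroeker, and Nelson~\cite{GKN} for all finite fields, proved that a simple $\GF(q)$-representable matroid of large rank has a large flat that is independent, a projective geometry, or an affine geometry. Ge~\cite{GeUni} extended this to matroids excluding a uniform minor. In this paper, we prove a connected counterpart of these theorems.

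\subsection{Books and chains}

A {\it page} is a pair $(L,p)$, where $L$ is a simple connected matroid of rank at least two, $p\in E(L)$, and every circuit containing $p$ is spanning. A {\it book with $n$ pages} is the parallel connection, with basepoint $p$, of pages $(L_1,p),\dots,(L_n,p)$, or is obtained from this matroid by deleting $p$.

A {\it link} is a triple $(L,e,f)$, where $L$ is a connected matroid with at least three elements, $e$ and $f$ are distinct elements of $L$, and every circuit containing $\{e,f\}$ is spanning. The link is {\it prime} if $L$ has no $2$-separation $(X,Y)$ with $e\in X$ and $f\in Y$. Let $(L_1,e_0,e_1),\dots,(L_n,e_{n-1},e_n)$ be links that are disjoint except that $L_i$ and $L_{i+1}$ share $e_i$. Then $L_1\oplus_2\dots\oplus_2L_n$ is a {\it chain with $n$ links}.

Let $D_m$ be the matroid obtained from $U_{2,m}$ by replacing each element by a series pair. Our main result is the following.

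\begin{theorem}\label{main}
Let $\ell\geq2$ and $n\geq3$ be integers. There is an integer $c$ such that every simple connected matroid of rank at least $c$ has $U_{\ell,\ell+2}$ or $D_{\ell+2}$ as a minor, or has, as a flat, one of
\begin{enumerate}[(i)]
\item $M(K_n)$;
\item $\PG(n-1,q)$ or $\AG(n-1,q)$ for some prime power $q$;
\item a book with $n$ pages, each of rank at most $c$; or
\item a chain with at least $n$ links, each prime and of rank at most $c$.
\end{enumerate}
\end{theorem}

Let $\cE(\ell)$ be the class of matroids having neither $U_{\ell,\ell+2}$ nor $D_{\ell+2}$ as a minor. Every $\GF(q)$-representable matroid is in $\cE(q)$, so, over each finite field, one of (i)--(iv) always occurs. Members of $\cE(\ell)$ need not be representable, and they may have arbitrarily long lines. The next theorem shows that the list applies to no further minor-closed classes.

\begin{theorem}\label{thm:range}
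The following are equivalent for a minor-closed class $\mathcal C$ of matroids.
\begin{enumerate}[(i)]
\item For every $n\geq3$, every simple connected member of $\mathcal C$ of sufficiently large rank has, as a flat, $M(K_n)$, a rank-$n$ projective or affine geometry, a book with $n$ pages, or a chain with at least $n$ links.
\item $\mathcal C\subseteq\cE(\ell)$ for some $\ell\geq2$.
\end{enumerate}
\end{theorem}

\subsection{Binary matroids and cc-minors}

In the binary case, the pages and links can be listed. For $t\geq2$, let $N_t$ be the binary matroid having $\{e,x_1,\dots,x_t\}$ as a basis, whose other elements are $e+x_1,\dots,e+x_t$ and $f=e+x_1+\dots+x_t$. This is a binary spike with tip $e$ and cotip $f$. In particular, $N_2\cong M(K_4)$, where $\{e,f\}$ is a matching.

\begin{corollary}\label{cor:binary}
For every $n\geq3$, every sufficiently large simple connected binary matroid has, as a flat, one of
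\begin{enumerate}[(i)]
\item $M(K_n)$, $\PG(n-1,2)$, or $\AG(n-1,2)$;
\item the cycle matroid of a subdivision of $K_{2,n}$, possibly with an added edge joining the two vertices of degree $n$; or
\item a chain with at least $n$ links, each of which is $U_{1,3}$, $U_{2,3}$, or some $(N_t,e,f)$.
\end{enumerate}
\end{corollary}

For $t\geq3$, the matroid $N_t$ has a Fano minor. Hence, for regular matroids, Corollary~\ref{cor:binary} yields Ge's list, and its proof does not use Seymour's theorem. For cographic matroids, it yields the following, which implies Theorem~\ref{thm:GO} because an $n$-cycle is an $(n-2)$-template.

\begin{corollary}\label{cor:cc}
For every $n\geq3$, every loopless $2$-connected graph with sufficiently many edges has a cc-minor that, for some $r\geq n$, is a subdivision of an $r$-template or a parallel-path extension of an $r$-cycle.
\end{corollary}

The proof of Theorem~\ref{main} has two parts. Sections~\ref{sec:theta} and~\ref{sec:large} show that one of (i)--(iii) occurs when the small circuits through some element span a set of large rank. Section~\ref{sec:links} shows that every prime link of large rank has such an element. The proof is completed in Section~\ref{sec:proof}, and the corollaries are proved in Section~\ref{sec:binary}. We make no attempt to estimate $c$.

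Three ideas come from earlier work. Using the closure of a smallest circuit through two elements in place of an induced path is due to Ge~\cite{GeReg} and to Ge, Oxley, and Singh~\cite{GOS}, who characterized what we call the binary links. Finding geometries as flats by the Hales--Jewett and geometric Ramsey theorems goes back to~\cite{GK}. Our passage to representable matroids in~\ref{sub:rep} adapts an argument of Ge~\cite[Lemma~3.1]{GeUni}.

\section{Preliminaries}\label{sec:pre}

For sets $X$ and $Y$ in a matroid $M$, let $\sqcap_M(X,Y)=r(X)+r(Y)-r(X\cup Y)$ and $\lambda_M(X)=\sqcap_M(X,E(M)-X)$. Sets are {\it mutually skew} if the rank of their union is the sum of their ranks. We write $r_{M/K}(X)$ for $r(X\cup K)-r(K)$ even when $X$ meets $K$. The following is a weak form of a theorem of Kung~\cite{Kung}.

\begin{lemma}\label{lem:kung}
For $\ell\geq2$, a matroid of rank at most $t$ with no $U_{2,\ell+2}$-minor has fewer than $\ell^t$ parallel classes.
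\end{lemma}

For disjoint sets $X$ and $Y$, let $\kappa_M(X,Y)$ be the minimum of $\lambda_M(Z)$ over all $Z$ with $X\subseteq Z\subseteq E(M)-Y$. Tutte's Linking Theorem~\cite{Tutte} states that this is the maximum of $\sqcap_{M/I}(X,Y)$ over all $I\subseteq E(M)-(X\cup Y)$.

\begin{lemma}\label{lem:linking}
Let $X$ and $Y$ be disjoint skew sets in $M$ with $\kappa_M(X,Y)\geq k\geq1$. There is a non-empty set $I\subseteq E(M)-(X\cup Y)$, independent in both $M/X$ and $M/Y$, such that $\sqcap_{M/I}(X,Y)=k$ and $\sqcap_{M/(I-z)}(X,Y)=k-1$ for all $z\in I$.
\end{lemma}

\begin{proof}
Choose $I$ minimal such that
\[
\sqcap_{M/I}(X,Y)=r(X\cup I)+r(Y\cup I)-r(X\cup Y\cup I)-r(I)\geq k.
\]
Removing any element from $I$ lowers this expression. By submodularity, that happens only if $r(X\cup I)$, $r(Y\cup I)$, and $r(I)$ all drop while $r(X\cup Y\cup I)$ does not. The lemma follows.
\end{proof}

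We need two theorems of Geelen and Nelson. The first is from~\cite{GN15}, in the form stated in~\cite[Theorem~2.2]{GN17}, and the second is~\cite[Lemma~7.2]{GN17}. Both apply to $\cE(\ell)$, since $U_{\ell,\ell+2}$ is a restriction of $U_{\ell,2\ell}$. Let $\tau_a(M)$ be the least number of sets of rank at most $a$ needed to cover $E(M)$.

\begin{theorem}\label{thm:cover}
For all $\ell,h\geq2$, there is an integer $\alpha$ such that every matroid $M$ with no $U_{\ell,2\ell}$-minor, with $r(M)>1$, and with $\tau_{\ell-1}(M)\geq r(M)^\alpha$ has a rank-$h$ projective geometry as a minor.
\end{theorem}

\begin{theorem}\label{thm:local}
For all $\ell,h,t\geq2$, there is an integer $\beta$ with the following property. Let $N$ be a matroid with a $\PG(r(N)-1,q)$-restriction, no $U_{\ell,2\ell}$-minor, and no $\PG(h-1,q')$-minor with $q'>q$. Then there is a set $C$ with $|C|\leq\beta$ such that every rank-$t$ restriction of $N/C$ is $\GF(q)$-representable.
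\end{theorem}

Besides Ramsey's Theorem for hypergraphs, we use the multidimensional form of the Hales--Jewett Theorem~\cite{HJ} and the geometric Ramsey theorem~\cite{GLR}.

\begin{theorem}\label{thm:HJ}
For every finite set $\Sigma$ and all positive integers $d$ and $\gamma$, there is an integer $N$ with the following property. For every $\gamma$-coloring of $\Sigma^N$, there are a word $\omega^0$ and disjoint non-empty subsets $V_1,\dots,V_d$ of $[N]$ such that all words that are constant on each $V_h$ and agree with $\omega^0$ elsewhere have the same color.
\end{theorem}

\begin{theorem}\label{thm:GLR}
For every prime power $q$ and positive integer $n$, every $2$-coloring of the points of a projective geometry over $\GF(q)$ of sufficiently large rank has a monochromatic rank-$n$ flat.
\end{theorem}

\section{Thetas}\label{sec:theta}

A {\it theta} in a matroid $M$ is a family $(P_i:i\in T)$ of at least two disjoint sets, called {\it petals}, each having at least two elements, such that the circuits of $M|\bigcup_iP_i$ are exactly the sets $P_i\cup P_j$ with $i\neq j$. We call a theta large when $|T|$ is large. For a non-empty subset $I$ of $T$, let $F_I=\cl(\bigcup_{i\in I}P_i)$. We abbreviate $F_{\{i,j\}}$ to $F_{ij}$, and so on. Then
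\begin{equation}\label{eq:rank}
r(F_I)=1+\sum_{i\in I}(|P_i|-1),
\end{equation}
and the petals indexed by $T-I$ are mutually skew circuits of $M/F_I$.

\subsection{Finding thetas}

The next lemma is where the exclusion of $D_{\ell+2}$ is used.

\begin{lemma}\label{lem:petals}
Let $M\in\cE(\ell)$, let $m\geq2$, and let $K$ be a set of rank at most $t$. Suppose that $M/K$ has $m\ell^t$ mutually skew circuits, each of which has at least two elements and is independent in $M$. Then some $m$ of these circuits form a theta in $M$.
\end{lemma}

\begin{proof}
Call the circuits $P_i$, and let $P$ be their union. Every circuit of $M|P$ is a union of circuits of $(M/K)|P$, so it is a union of sets $P_i$. Let $N$ be obtained from $M|P$ by contracting all but one element of each $P_i$. Then the circuits of $M|P$ are obtained from those of $N$ by replacing each element by the corresponding $P_i$. Thus $N$ is loopless, and a $U_{2,\ell+2}$-minor of $N$ would give a $D_{\ell+2}$-minor of $M$. Moreover, $r(N)=r_M(P)-r_{M/K}(P)\leq t$. By Lemma~\ref{lem:kung}, $N$ has $m$ parallel elements, and the corresponding sets form a theta.
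\end{proof}

A sunflower argument now produces a theta from small circuits.

\begin{lemma}\label{lem:sunflower}
For all $\ell,k,m\geq2$, there is a positive integer $\rho$ with the following property. Let $e$ be an element of $M\in\cE(\ell)$, and let $\mathcal D$ be the set of circuits of size at most $k$ containing $e$. If $r(\bigcup\mathcal D)>\rho$, then $M$ has a theta with $m$ petals, all of the same size $s\leq k$.
\end{lemma}

\begin{proof}
Suppose there is no such theta. Then no theta has $mk$ petals of size at most $k$. Let $K_0=\cl(\{e\})$. Given a flat $K_i$ containing $e$, let $\mathcal D_i$ be a maximal set of members of $\mathcal D$ that are not contained in $K_i$ and are mutually skew in $M/K_i$. Let $K_{i+1}=\cl(K_i\cup\bigcup\mathcal D_i)$.

For $C\in\mathcal D_i$, the set $C-K_i$ is independent in $M$ and contains a circuit of the loopless matroid $M/K_i$. By Lemma~\ref{lem:petals}, $|\mathcal D_i|<mk\ell^{r(K_i)}$. Hence $r(K_k)$ is bounded in terms of $\ell$, $k$, and $m$. By the maximality of $\mathcal D_i$, every $C\in\mathcal D$ that is not contained in $K_i$ satisfies $r_{M/K_{i+1}}(C)<r_{M/K_i}(C)$. Thus $\bigcup\mathcal D\subseteq K_k$.
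\end{proof}

\subsection{Supports}

Let $(P_i:i\in T)$ be a theta. By~\eqref{eq:rank} and submodularity, $F_I\cap F_J=F_{I\cap J}$ whenever $I$ meets $J$. Let $x$ be an element of $F_T$ that is in no $F_i$. If $x\in F_I\cap F_J$, then $I$ meets $J$; otherwise, for $i\in I$, we would have $x\in F_I\cap F_{J+i}=F_i$. Hence there is a unique minimal set $I$ with $x\in F_I$. We call it the {\it support} of $x$. Every support has at least two members, and elements of $\bigcup_iF_i$ are not assigned supports.

\begin{lemma}\label{lem:book}
Let $M$ be a simple matroid having a theta with $n+1$ petals of size $s$. If no element has a support, then $M$ has a flat that is a book with $n$ pages, each of rank at most $s$.
\end{lemma}

\begin{proof}
Let the petals be $P_0,P_1,\dots,P_n$, and let $F=F_{[n]}=F_1\cup\dots\cup F_n$. Choose $p\in P_0$, and let $M'=M/(P_0-p)$. As $P_0-p$ is independent in $M/F$, we have $M'|F=M|F$. In $M'$, the element $p$ is a non-loop spanned by each of $P_1,\dots,P_n$. If an element of $F$ is parallel to $p$ in $M'$, we use that element in place of $p$. Then $B=M'|(F+p)$ is simple, and each $F_i+p$ is a rank-$s$ flat of $B$. Since $r(B/p)=n(s-1)$, the matroid $B/p$ is the direct sum of its restrictions to the sets $F_i-p$.

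Let $L_i$ be the closure in $B$ of a smallest circuit of $B|(F_i+p)$ containing $p$. Then $(B|L_i,p)$ is a page. The set $L=L_1\cup\dots\cup L_n$ is a flat of $B$, because $L-p$ is a flat of $B/p$. Moreover, $B|L$ is the parallel connection of these pages. Thus $L\cap F$, which is $L$ or $L-p$, is the required flat.
\end{proof}

For $W\subseteq\{2,3,\dots\}$, a theta is a {\it $W$-theta} if its supports are exactly the sets of indices whose sizes are in $W$. Discarding petals preserves this property.

\begin{lemma}\label{lem:derived}
Let $\ell,s,m\geq2$ and $w\in W$. In a simple member $M$ of $\cE(\ell)$, every sufficiently large $W$-theta with petals of size $s$ has
\begin{enumerate}[(i)]
\item distinct indices $a$ and $b$, and disjoint $(w-1)$-element sets $J_1,\dots,J_m$ of other indices; and
\item for each $i\in[m]$, elements $x_i$ and $y_i$ with supports $J_i+a$ and $J_i+b$, respectively,
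\end{enumerate}
such that $(\{x_i,y_i\}:i\in[m])$ is a theta. The number of petals needed depends only on $\ell$, $s$, $m$, and $w$.
\end{lemma}

\begin{proof}
Let $t=sw$, and fix a set $A$ of $2\ell^t$ indices. Let $J$ be a set of $w-1$ other indices. For each $a\in A$, choose an element $z_a$ with support $J+a$. In $M/F_J$, this element is a non-loop spanned by $P_a$. Hence $M/F_J$ has a circuit $P'_a$ of size at least two with $z_a\in P'_a\subseteq P_a+z_a$. These circuits are mutually skew in $M/F_J$, and each is independent in $M$ as $z_a\notin F_a$. By Lemma~\ref{lem:petals}, $P'_a\cup P'_b$ is a circuit of $M$ for some distinct $a,b\in A$. Neither $z_a$ nor $z_b$ is in $F_{ab}$, so $\{z_a,z_b\}$ is a circuit of $M/F_{ab}$.

Apply this to sufficiently many disjoint sets $J$. Then $m\ell^t$ of them give the same $a$ and $b$. The resulting pairs are mutually skew circuits of $M/F_{ab}$, and each is independent in $M$ since $M$ is simple. As $r(F_{ab})\leq t$, a second application of Lemma~\ref{lem:petals} completes the proof.
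\end{proof}

We call the theta given by Lemma~\ref{lem:derived} a {\it derived theta}.

\section{Flats spanned by large thetas}\label{sec:large}

The purpose of this section is to prove the following.

\begin{theorem}\label{thm:theta}
For all $\ell,s\geq2$ and $n\geq3$, there is an integer $m$ with the following property. Every simple member of $\cE(\ell)$ having a theta with $m$ petals of size $s$ has, as a flat, $M(K_n)$, some $\PG(n-1,q)$ or $\AG(n-1,q)$, or a book with $n$ pages, each of rank at most $s$.
\end{theorem}

\begin{proof}
Let $\cM$ be the class of simple members of $\cE(\ell)$ with no such flat. This class is closed under restriction to flats. Assume that its members contain arbitrarily large thetas with petals of size $s$. We begin by showing that supports cannot have bounded size.

\begin{sublemma}\label{sub:infinite}
Let $\mathcal N\subseteq\cM$ and $s'\leq s$. If the members of $\mathcal N$ contain arbitrarily large thetas with petals of size $s'$, then, for some infinite set $W$, they contain arbitrarily large $W$-thetas with petals of size $s'$.
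\end{sublemma}

By Ramsey's Theorem, for every $m$, there is such a theta with $m$ petals that is a $W_m$-theta for some $W_m\subseteq[m]$. By K\H{o}nig's Lemma, a single set $W$ serves for all $m$. By Lemma~\ref{lem:book}, $W$ is non-empty. Suppose that $W$ has a largest member $w$. From a large $W$-theta $(P_i:i\in T)$, construct a large derived theta, using this $w$ and the notation of Lemma~\ref{lem:derived}. For non-empty $S\subseteq[m]$, let $G_S=\cl(\bigcup_{i\in S}\{x_i,y_i\})$. Call supports {\it old} or {\it new} according to whether they refer to the original or the derived theta.

Let $z$ have new support $S$, and take $i\in S$ and $j\in J_i$. The flat $G_S\cap F_{T-j}$ contains the hyperplane $G_{S-i}$ of $G_S$ but avoids $x_i$, so it equals $G_{S-i}$. Thus $z\notin F_{T-j}$. It follows that $z$ has an old support, and that this contains $\bigcup_{i\in S}J_i$. Hence $|S|(w-1)\leq w$. By Lemma~\ref{lem:book}, some element has a new support. Therefore $w=2$, and all new supports have size two.

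By Ramsey's Theorem and Lemma~\ref{lem:book}, we may assume that every pair in $[n-1]$ is a new support. Relabel $T$ so that $J_i=\{i\}$. An element with new support $\{i,j\}$ now has old support $\{i,j\}$. The flat $G_{ij}\cap F_{aij}$ contains $x_i$ and $x_j$ but not $y_i$, so it is the line $\cl(\{x_i,x_j\})$. Since $x_i\notin F_{ij}$, this line has at most one element in $F_{ij}$. Thus exactly one element $z_{ij}$ has new support $\{i,j\}$, and $\{x_i,x_j,z_{ij}\}$ is a triangle.

Let $F=\cl(\{x_1,\dots,x_{n-1}\})$. As $F\subseteq F_{T-b}$, it contains no $y_i$, so $F\cap G_i=\{x_i\}$ for $i\in[n-1]$. Hence $F$ consists of the elements $x_i$ and $z_{ij}$ with $i,j\in[n-1]$. The elements $z_{ij}$, $z_{ik}$, and $z_{jk}$ lie in $F_{ijk}\cap\cl(\{x_i,x_j,x_k\})$, which has rank at most two, so they form a triangle. Identify $x_i$ and $z_{ij}$ with the edges $in$ and $ij$ of the complete graph on $[n]$. Every triangle of this graph is a circuit of $M$, so every path spans the edge joining its ends. Thus cycles are dependent and, as $r(F)=n-1$, spanning trees are bases of $F$. Therefore $M|F\cong M(K_n)$. This contradiction proves~\ref{sub:infinite}.

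\begin{sublemma}\label{sub:rep}
For some prime power $q$, the $\GF(q)$-representable members of $\cM$ contain arbitrarily large thetas with petals of size two.
\end{sublemma}

By~\ref{sub:infinite} and Lemma~\ref{lem:derived}, the members of $\cM$ contain arbitrarily large thetas with petals of size two. By~\ref{sub:infinite} again, we may take these to be $W$-thetas for some infinite $W$. Let $\mathcal T$ be the class of members of $\cM$ that are spanned by such a $W$-theta.

Let $M\in\mathcal T$ have rank $N+1$, so that its theta has $N$ petals. For $w\in W$, choose one element for each support of size $w$. Any set of chosen elements of rank less than $\ell$ lies in some $F_I$ with $|I|\leq\ell w$. Hence
\[
\tau_{\ell-1}(M)\geq\binom{N}{w}\Big/\binom{\ell w}{w}.
\]
As $W$ is infinite, Theorem~\ref{thm:cover} implies that the members of $\mathcal T$ have projective-geometry minors of unbounded rank. Such a minor of rank at least $\max\{\ell,4\}$ is over a field of order at most $\ell$, since $U_{\ell,\ell+2}$ is representable over every larger field. Thus there is a largest $q$ such that, for every $r$, some member of $\mathcal T$ has a $\PG(r,q)$-minor. Moreover, for some $h$, no member of $\mathcal T$ has a $\PG(h-1,q')$-minor with $q'>q$.

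Fix $m\geq2$, and let $m'$ be a number of petals that suffices, in Lemma~\ref{lem:derived}, to give a derived theta with $m$ petals. Every minor of a matroid is a spanning restriction of a contraction. Hence, by Theorem~\ref{thm:local}, there are $M\in\mathcal T$ and $C\subseteq E(M)$ such that $r(M/C)\geq m'+2$ and every rank-$(m+1)$ restriction of $M/C$ is $\GF(q)$-representable.

Let $(P_i:i\in T)$ be the spanning theta of $M$, with $0\in T$. Every petal other than $P_0$ has rank one in $M/P_0$, and $r(M/(C\cup P_0))\geq m'$. Thus there is an $m'$-element set $I\subseteq T-0$ such that $F_I$ has rank $m'$ in both $M/P_0$ and $M/(C\cup P_0)$. Each subset of $F_I$ then has the same rank in these two matroids. From $(P_i:i\in I)$, construct a derived theta with $m$ petals. Its closure $H$ is a rank-$(m+1)$ subset of $F_I$.

The flat $F_{T-J_i}$ contains $P_0$ and every $x_j$ except $x_i$, while $F_{T-b}$ contains $P_0$ and every $x_j$, but not $y_1$. Therefore $\{x_1,\dots,x_m,y_1\}$ is independent in $M/P_0$. It follows that $H$ has rank $m+1$ in $M/(C\cup P_0)$, and so in $M/C$. Thus $H$ is skew to $C$, and $M|H=(M/C)|H$ is $\GF(q)$-representable. Hence~\ref{sub:rep} holds.\medskip

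Let $\bF=\GF(q)$. Given an $\bF$-representation of a matroid, call a vector {\it present} if it is a non-zero multiple of a vector representing an element. For a non-empty set $A\subseteq\bF$, an {\it $A$-cube of dimension $d$} is a set
\[
\{u_0+a_1u_1+\dots+a_du_d:a_1,\dots,a_d\in A\}
\]
of present vectors, where $u_0,u_1,\dots,u_d$ are linearly independent. We call $u_0$ its {\it base} and $u_1,\dots,u_d$ its {\it directions}. The set $A$ is {\it admissible} if $A$-cubes of every dimension occur in $\bF$-representations of members of $\cM$.

\begin{sublemma}\label{sub:cube}
The set $\{0,1\}$ is admissible.
\end{sublemma}

By~\ref{sub:rep} and~\ref{sub:infinite}, for some infinite $W'$, the $\bF$-representable members of $\cM$ contain arbitrarily large $W'$-thetas with petals of size two. In a representation, the lines spanned by the petals are pairwise coplanar but not all coplanar, so they have a common point. After scaling, the petals are $\{v_i,v_i+v_0\}$ for $i=1,2,\dots$, where $v_0,v_1,v_2,\dots$ are linearly independent.

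Let $d\in W'$. For all $j_1<\dots<j_d$, there is a present vector $c_0v_0+c_1v_{j_1}+\dots+c_dv_{j_d}$ with $c_1,\dots,c_d$ non-zero. By Ramsey's Theorem, we may assume that the same coefficients serve for all $d$-element subsets of $[2d]$. Choosing each $j_h$ from $\{2h-1,2h\}$ gives a $\{0,1\}$-cube with base $c_0v_0+\sum_{h=1}^dc_hv_{2h-1}$ and directions $c_h(v_{2h}-v_{2h-1})$. Hence~\ref{sub:cube} holds.\medskip

Let $A$ be an admissible set of maximum size. Admissibility is preserved by invertible affine maps of $\bF$, so we may assume that $\{0,1\}\subseteq A$. Let $k>n$ be large enough that, for every subfield of $\bF$, Theorem~\ref{thm:GLR} gives a monochromatic rank-$(n-1)$ flat in the projective geometry of rank $k-1$.

\begin{sublemma}\label{sub:HJ}
Some $M\in\cM$ has an $\bF$-representation with an $A$-cube $Q$ and linearly independent vectors $y_0,y_1,\dots,y_k$ such that
\begin{enumerate}[(a)]
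\item $y_i$ and $y_i+y_0$ are in $Q$ for all $i\in[k]$; and
\item if $c_0y_0+c_1y_1+\dots+c_ky_k$ is present, then $|c_1A+\dots+c_kA|\leq|A|$.
\end{enumerate}
\end{sublemma}

Choose $d$ so that every set $B\subseteq\bF$ for which a $B$-cube of dimension $d$ occurs in a member of $\cM$ is admissible. Let $N$ be given by Theorem~\ref{thm:HJ} for this $d$, the alphabet $A^k$, and $2^{q^{k+1}}$ colors. Take an $A$-cube $Q$ with base $u_0$ and directions $u_1,\dots,u_N,z_1,\dots,z_k,y_0$. For $\omega=(\omega_{j,i})\in(A^k)^N$ and $i\in[k]$, let
\[
y_i(\omega)=u_0+z_i+\sum_{j=1}^N\omega_{j,i}u_j.
\]
Color $\omega$ by the set of all $(c_0,\dots,c_k)$ for which $c_0y_0+\sum_{i=1}^kc_iy_i(\omega)$ is present. Take $\omega^0$ and $V_1,\dots,V_d$ as in Theorem~\ref{thm:HJ}. We may assume that $\omega^0$ is zero on each $V_h$. Let $y_i=y_i(\omega^0)$. Then $y_0,\dots,y_k$ are linearly independent and (a) holds.

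Suppose that $v=\sum_{i=0}^kc_iy_i$ is present, where $c_1,\dots,c_k$ are not all zero. Let $B=c_1A+\dots+c_kA$ and $u'_h=\sum_{j\in V_h}u_j$. Varying the constant values of $\omega$ on $V_1,\dots,V_d$, we see that $v+\sum_hb_hu'_h$ is present for all $b_1,\dots,b_d\in B$. Since $v$ has a non-zero coefficient on some $z_i$, these vectors form a $B$-cube of dimension $d$. Thus $B$ is admissible, so $|B|\leq|A|$. Hence~\ref{sub:HJ} holds.\medskip

The pairs $\{y_i,y_i+y_0\}$ form a theta. By Lemma~\ref{lem:book}, there is a present vector $\sum_{h=0}^kc_hy_h$ with $c_ic_j\neq0$ for some distinct $i,j\in[k]$. For every such vector and every such $i$ and $j$, the set $c_iA+c_jA$ contains both $c_iA$ and $c_jA$, and it has at most $|A|$ members. Thus
\begin{equation}\label{eq:sum}
c_iA=c_iA+c_jA=c_jA.
\end{equation}
It follows that $A+A=A$, so $A$ is an additive subgroup of $\bF$. Hence $\bF'=\{\mu\in\bF:\mu A\subseteq A\}$ is a subfield of $\bF$, and $A$ is a vector space over $\bF'$.

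Let $F$ be the flat of $M$ spanned by $y_1,\dots,y_k$. By~\eqref{eq:sum}, each element of $F$ is represented, after scaling, by an $\bF'$-linear combination of $y_1,\dots,y_k$. Conversely, $Q$ is an affine space over $\bF'$, so every such combination whose coefficients sum to one is present. Therefore $M|F$ is a restriction of the rank-$k$ projective geometry over $\bF'$ that includes all of the points outside some hyperplane. By the choice of $k$, this hyperplane has a rank-$(n-1)$ flat that is contained in $F$ or is disjoint from $F$. The span of this flat and one point outside the hyperplane meets $F$ in a rank-$n$ projective or affine geometry, which is a flat of $M$. This contradicts $M\in\cM$, and Theorem~\ref{thm:theta} follows.
\end{proof}

Together, Lemma~\ref{lem:sunflower} and Theorem~\ref{thm:theta} give the following.

\begin{corollary}\label{cor:short}
For all $\ell,k\geq2$ and $n\geq3$, there is a positive integer $\rho(\ell,n,k)$ with the following property. Let $M$ be a simple member of $\cE(\ell)$ having no flat that is $M(K_n)$, some $\PG(n-1,q)$ or $\AG(n-1,q)$, or a book with $n$ pages of rank at most $k$. Then, for each element $e$, the union of the circuits of size at most $k$ containing $e$ has rank at most $\rho(\ell,n,k)$.
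\end{corollary}

\section{Prime links}\label{sec:links}

In this section, we decompose links into prime links and describe the latter.

\begin{lemma}\label{lem:chain}
If $(L,e,f)$ is a link, then $L$ is a chain of prime links $(L_1,e_0,e_1),\dots,(L_m,e_{m-1},e_m)$ with $e_0=e$ and $e_m=f$.
\end{lemma}

\begin{proof}
If the link is not prime, then $L=L'\oplus_2L''$ with basepoint $p$, where $e\in E(L')$ and $f\in E(L'')$. Both summands are connected, have at least three elements, and are smaller than $L$. Let $C'$ and $C''$ be circuits of $L'$ and $L''$ containing $\{e,p\}$ and $\{p,f\}$, respectively. Then $(C'\cup C'')-p$ is a spanning circuit of $L$, so
\[
(|C'|-1)+(|C''|-1)=r(L)+1=r(L')+r(L'').
\]
Hence $C'$ and $C''$ are both spanning. Thus $(L',e,p)$ and $(L'',p,f)$ are links, and the lemma follows by induction.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $\ell\geq2$, and let $(L,e,f)$ be a prime link with no $U_{\ell,\ell+2}$-minor. Then every circuit of $L\backslash\{e,f\}$ has fewer than $\ell^4$ elements, and $L\backslash\{e,f\}$ has fewer than $\ell$ components.
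\end{theorem}

\begin{proof}
We first show that a circuit through $e$ and a circuit through $f$ together almost span $L$.

\begin{sublemma}\label{sub:almost}
If $X$ and $Y$ are circuits with $e\in X$ and $f\in Y$, then $r(X\cup Y)>r(L)-\ell$.
\end{sublemma}

If $L|(X\cup Y)$ is connected, then it has a circuit containing $\{e,f\}$, so $X\cup Y$ spans $L$. Thus we may assume that $X$ and $Y$ are disjoint and skew. Each has at least two elements and the link is prime, so $\kappa_L(X,Y)\geq2$. Let $I$ be given by Lemma~\ref{lem:linking} with $k=2$, and let $Q=(L/(X\cup Y))|I$. Since $I$ is independent in $L/X$ and in $L/Y$,
\[
|I|-r(Q)=\sqcap_{L/I}(X,Y)=2.
\]

Let $z\in I$ and $L_z=L|(X\cup Y\cup(I-z))$. As $X$ and $Y$ are not skew in $L/(I-z)$, they lie in the same component of $L_z$. Hence $L_z$ has a circuit containing $\{e,f\}$. This circuit spans $L$, so $L_z$ has no coloops. Thus its contraction $Q\backslash z$ has no coloops. As this holds for every $z$, the rank-two matroid $Q^*$ is simple. Therefore $Q\cong U_{r(Q),r(Q)+2}$, so $r(Q)<\ell$. Since $r(L)=r(X\cup Y)+r(Q)$, we obtain~\ref{sub:almost}.

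\begin{sublemma}\label{sub:circuits}
Every circuit $D$ of $L\backslash\{e,f\}$ has fewer than $\ell^4$ elements.
\end{sublemma}

Suppose that $L|Z$ is connected, $D\subseteq Z$, and $z\notin Z$. There is a set $I$, independent in $L/Z$, such that $z\in\cl(Z\cup I)-\cl(I)$. Indeed, take $I=\emptyset$ if $Z$ spans $z$, and otherwise apply Lemma~\ref{lem:linking} with $k=1$. Then $Z+z$ lies in one component of $L|(Z\cup I+z)$, and the corank of this restriction exceeds that of $L|Z$ by one. Using this at most twice, we get a connected restriction $R$ of $L$ that contains $D\cup\{e,f\}$ and has corank at most three.

By Lemma~\ref{lem:kung} applied to $R^*$, the matroid $R$ has fewer than $\ell^3$ series classes. The circuit $D$ is a union of some of them. Let $S$ be one that is contained in $D$. As $S$ avoids $e$ and $f$, neither is a coloop of $R\backslash S$. Thus $R\backslash S$ has circuits $X$ and $Y$ containing $e$ and $f$, respectively. By~\ref{sub:almost},
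\[
r(L)-\ell<r(X\cup Y)\leq r(R\backslash S)=r(R)-|S|+1.
\]
Hence $|S|\leq\ell$, and~\ref{sub:circuits} holds.\medskip

Now assume that $L\backslash\{e,f\}$ has distinct components $Z_1,\dots,Z_\ell$. These are also components of $L^*/\{e,f\}$.

\begin{sublemma}\label{sub:dual}
The set $\{e,f\}$ is independent in $L^*$, and each $Z_i$ has a subset $P_i$ such that $P_i\cup\{e,f\}$ is a circuit of $L^*$.
\end{sublemma}

If $Z_i$ were a separator of $L^*/e$, then we would have $\lambda_L(Z_i+e)\leq1$. The complement of $Z_i+e$ contains $f$ and another component, so this would contradict primeness. But $Z_i$ is a separator of $L^*/\{e,f\}$. It follows that, in $L^*/e$, the element $f$ is a non-loop spanned by $Z_i$. Thus $\{e,f\}$ is independent in $L^*$, and $f$ lies in the component of $L^*|(Z_i\cup\{e,f\})$ that contains $Z_i$. By symmetry, so does $e$. Hence~\ref{sub:dual} holds.\medskip

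The sets $P_i$ are mutually skew circuits of $L^*/\{e,f\}$. Choose $p_i\in P_i$, and let $Z=\bigcup_i(P_i-p_i)$. Then $Z$ is independent in $L^*/\{e,f\}$, and each $\{e,f,p_i\}$ is a triangle of $L^*/Z$. As $L^*$ has no $U_{2,\ell+2}$-minor, there are distinct $i$ and $j$ such that $p_i$ and $p_j$ are parallel in $L^*/Z$.

Let $P=P_i\cup P_j$. In $L^*/(P\cap Z)$, the set $\{e,f\}$ spans $\{p_i,p_j\}$ and is skew to $Z-P$. Hence, in this matroid too, $p_i$ and $p_j$ are parallel and $\{e,f,p_i\}$ is a triangle. Therefore $P$ is dependent in $L^*$, and $\{e,f\}$ is a circuit of $L^*/P$. Dually, $r(L\backslash P)<r(L)$, and $\{e,f\}$ is a cocircuit of $L\backslash P$. Thus $L\backslash P$ has a circuit containing $e$. By orthogonality, this circuit contains $f$, yet it does not span $L$. This contradiction proves Theorem~\ref{thm:prime}.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{thm:range}}\label{sec:proof}

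\begin{proof}[Proof of Theorem~\ref{main}]
With $\rho$ as in Corollary~\ref{cor:short}, let
\[
c_1=\ell\rho(\ell,n,\ell^4)+2,\qquad k=nc_1+1,\qquad c=\max\{\ell^4,\ k,\ \rho(\ell,n,k)+1\}.
\]
Assume that $M$ is a simple connected member of $\cE(\ell)$ of rank at least $c$ that has none of the flats in (i)--(iv).

Let $e$ and $f$ be distinct elements of $M$, and let $C$ be a smallest circuit containing both. Then $(M|\cl(C),e,f)$ is a link. By Lemma~\ref{lem:chain}, $M|\cl(C)$ is a chain of prime links. Let $(L,e',f')$ be one of them. Then $L$ is isomorphic to a minor of $M$, and $L\backslash\{e',f'\}$ is a restriction of $M$. By Theorem~\ref{thm:prime}, any two elements of a component of this restriction lie in a common circuit of size less than $\ell^4$. By Corollary~\ref{cor:short}, each component has rank at most $\rho(\ell,n,\ell^4)$. There are fewer than $\ell$ components, so $r(L)\leq c_1$.

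Since (iv) fails, the chain has fewer than $n$ links. Hence $|C|=r(C)+1\leq k$. As $f$ was arbitrary, the circuits of size at most $k$ containing $e$ cover $E(M)$. By Corollary~\ref{cor:short}, $r(M)\leq\rho(\ell,n,k)<c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Theorem~\ref{main}, (ii) implies (i). Suppose that (ii) fails. Then, for every $\ell\geq2$, the class contains $U_{\ell,\ell+2}$ or $D_{\ell+2}$. Both are simple and connected and have rank at least $\ell$.

Take $n=6$. Each matroid listed in (i) is connected and either is $3$-connected and non-uniform, or has a $2$-separation with at least four elements on each side. No flat of $U_{\ell,\ell+2}$ is of this kind. A connected flat of $D_{\ell+2}$ with more than one element is a union of at least three series pairs, so it is some $D_j$ with $j\geq3$. Now $D_3$ is a six-element circuit and, for $j\geq4$, the $2$-separations of $D_j$ are exactly those having a series pair as one side. Thus (i) fails.
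\end{proof}

The families in Theorem~\ref{main} do not simplify on passing to further connected flats. A connected flat of a clique, a projective geometry, or an affine geometry is of the same type. In a book, a circuit that meets two pages outside the basepoint spans both. Hence a connected flat that is not contained in one page is a book formed from some of the same pages. Similarly, a connected flat of a chain that meets two links spans every link between them.

\section{Binary matroids and graphs}\label{sec:binary}

The binary links were characterized by Ge, Oxley, and Singh~\cite{GOS}. For completeness, we give a short proof of the form of that result we need.

\begin{lemma}\label{lem:binary}
Every binary page is a circuit. If $(L,e,f)$ is a prime binary link and $L\backslash\{e,f\}$ is simple, then $L$ is $U_{1,3}$ or $U_{2,3}$ or, up to interchanging $e$ and $f$, the link is $(N_t,e,f)$ for some $t\geq2$.
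\end{lemma}

\begin{proof}
Let $C$ be a spanning circuit of a simple binary matroid, and let $g\notin C$. Then $C$ has a partition into two sets, each of size at least two and each forming a circuit with $g$. Neither of these circuits is spanning. This proves the first assertion.

For the second, we may assume that $|E(L)|\geq4$. By primeness, neither $e$ nor $f$ is parallel to a third element. If $e$ and $f$ were parallel, then $L$ would have rank one. Hence $L$ is simple. Let $C$ be a circuit containing $\{e,f\}$, and let $S=C-\{e,f\}$. By primeness, $C\neq E(L)$. For each $g\notin C$, the partition above separates $e$ from $f$. Thus $A_g\cup\{e,g\}$ is a circuit for some non-empty proper subset $A_g$ of $S$. These subsets are distinct.

If $A_g$ and $A_h$ are incomparable, then $(C-(A_g\triangle A_h))\cup\{g,h\}$ is a circuit containing $\{e,f\}$. It is spanning, so $|A_g\triangle A_h|=2$ and $|A_g|=|A_h|$. Next, suppose that $A\subseteq S$ is comparable with every $A_g$. Then every element of $L$ is spanned by $A+e$ or by $(S-A)+f$, and the ranks of these sets sum to $r(L)+1$. By primeness, $A$ is $\emptyset$ or $S$.

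Let $\mathcal A$ consist of the sets $A_g$ of minimum size. Both $\bigcap\mathcal A$ and $\bigcup\mathcal A$ are comparable with every $A_g$, so $\bigcap\mathcal A=\emptyset$ and $\bigcup\mathcal A=S$. A set $A_g$ outside $\mathcal A$ would contain $\bigcup\mathcal A$, so there is none. Distinct $j$-element sets whose pairwise symmetric differences have size two either all contain some $(j-1)$-element set or all lie in some $(j+1)$-element set. Hence $\mathcal A$ consists of all singletons of $S$, or of all their complements. The lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Binary matroids are in $\cE(2)$, and a large simple binary matroid has large rank. Apply Theorem~\ref{main}. In outcome (ii), we must have $q=2$. Lemma~\ref{lem:binary} identifies the pages and links in outcomes (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cc}]
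We may assume that $n\geq5$. Let $G$ be the graph, and let $M=M^*(G)$. For every flat $F$ of $M$, the set $E(G)-F$ is a union of cycles of $G$. Thus $H=G/(E(G)-F)$ is a cc-minor of $G$, and $M(H)=(M|F)^*$. If some parallel class $F$ of $M$ has at least $n$ elements, then $H$ is a cycle of length at least $n$.

Otherwise, we apply Corollary~\ref{cor:binary} to the simplification of $M$. As $M$ is cographic, it has a flat $F$ whose simplification is a book with $n$ pages that are circuits, or is a chain with at least $n$ links, each of which is $U_{1,3}$, $U_{2,3}$, or $(N_2,e,f)$. The dual of such a book is the cycle matroid of a parallel extension of a cycle of length $n$ or $n+1$. The dual of such a chain is the cycle matroid of an $r$-template with $r\geq n$. Hence $M(H)\cong M(H')$ for a graph $H'$ of one of the two required kinds.

By Whitney's $2$-Isomorphism Theorem (see~\cite{Oxl}), $H$ is obtained from $H'$ by twisting about $2$-vertex cuts. In the canonical tree decomposition, twisting changes only the orientations of the $2$-sums and the cyclic order of the edges within cycles. Whatever this order is, a cycle of length $j$ is a $2$-sum of $j-2$ triangles along a path, with any two prescribed edges lying in the first and last triangles. Thus $H$ is also of one of the required kinds.
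\end{proof}

\end{document}
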